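# Reconstructing Ricci-Flat Space-Time Beyond Linear Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solodukhin showed that linear perturbations of Minkowski space can be rebuilt from two towers of trace-free tensors on the boundary of a light-cone. We carry out this reconstruction for the full Einstein equations in every dimension $d+2\ge4$. The data are an arbitrary analytic boundary metric, two towers with complex conformal weights $\lambda$, a mass aspect and an angular momentum aspect. They need not be small and obey no differential constraints. If the radiative weights lie to the left of the principal line ${\rm Re}\,\lambda=d/2$, the data determine a unique double series with logarithms, and the series converges to a Ricci-flat metric. For a class of data which includes space-times without incoming radiation, we also obtain a convergent expansion at spatial infinity. Finally, we show that the bound $d/2$ cannot be raised: for a dense set of weights beyond it, one radiative mode and a non-zero mass produce a divergent series.

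## 1 Introduction

Fefferman and Graham [1] attached to a conformal manifold a Ricci-flat metric in two more dimensions, homogeneous under dilations. Their expansion became the standard way of recovering an asymptotically anti-de Sitter space from boundary data [2]. Gravitational fields with mass are not homogeneous, and for them one usually expands in the inverse distance at spatial infinity [3]. Each coefficient must then be found from a differential equation on de Sitter space.

De Boer and Solodukhin [4] proposed to start instead at the sphere where a light-cone meets null infinity, and to expand in two variables. Solodukhin [5] worked this out for linear perturbations of Minkowski space. For each generic weight $\lambda$ he found two free trace-free tensors, $f^{(\lambda)}_{ab}$ and $\psi^{(\lambda)}_{ab}$. The non-linear problem was left open.

Much has since been learned about formal solutions. Expansions in the hyperbolic slicing were studied in [6, 7], and expansions at null infinity with logarithms in [8, 9, 10]. Mars and Sánchez-Pérez [11] identified the free data at null infinity in any dimension and solved the equations to infinite order when two obstruction tensors vanish. Actual solutions have been constructed from data at null infinity by energy methods [12, 13, 14]. These methods need no analyticity, and Kadar and Kehrberger [14] obtain full polyhomogeneous expansions in four dimensions. Those expansions are asymptotic.

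The coefficients on the sphere give back the space-time by summation only if the series converges. We know of two cases in which this has been proved for the non-linear equations. One is the homogeneous case, where $\lambda=0$ is the only weight [1, 15, 16]. The other is Friedrich's theorem [17] for four dimensions, integer powers and no logarithms. Logarithmic expansions of linear fields were considered in [18]. At spatial infinity, convergence is known for static and stationary fields [19, 20].

Here we prove convergence in all dimensions, for any analytic boundary metric, with complex weights and with all the logarithms that the equations generate. Section 2 explains the mechanism on a scalar field. Section 3 describes the data and states the main result, which is proved in section 4. In section 5 we return to the de Sitter slicing and obtain a convergent expansion at spatial infinity. Section 6 shows that convergence can fail beyond the principal line. The field equations and some inequalities are collected in two appendices.

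## 2 Holographic reconstruction as a corner problem

Outside a light-cone, Minkowski space has the metric $dr^2+r^2(-d\tau^2+\cosh^2\tau\,\beta)$, where $\beta$ is the round metric. Put $u=\frac12re^{-\tau}$ and $v=re^\tau$. Then
$$ds^2=2\,du\,dv+(u+v/2)^2\beta . \tag{2.1}$$
Throughout the paper we write
$$x=1/u,\qquad \rho=xv,\qquad D=x\partial_x,\qquad E=v\partial_v .$$
The past cone is $v=0$ and past null infinity is $x=0$. The holographic sphere is the corner $x=v=0$. The two modes of [5] become
$$r^{-\lambda}e^{\lambda\tau}\propto x^\lambda,\qquad r^{-\lambda}e^{(d-\lambda)\tau}\propto x^{d/2}v^{d/2-\lambda}. \tag{2.2}$$
In general the monomial $x^jv^k=x^{j-k}\rho^k$ has weight $\lambda=j-k$.

As an illustration, take a massless scalar field on the flat metric $2\,du\,dv+u^2d\theta^2$. The wave equation and the recursion for $\phi=\sum x^jv^k\phi_{jk}(\theta)$ are
$$E\left(D-\tfrac d2\right)\phi=\tfrac12\rho\,\Delta\phi,\qquad k\left(j-\tfrac d2\right)\phi_{jk}=\tfrac12\Delta\phi_{j-1,k-1}.$$
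The free coefficients are those with $k=0$ or $j=d/2$, in agreement with (2.2). Each step costs two angular derivatives and gains two large denominators. For analytic data these effects balance.

In a non-linear theory the exponents of different modes add. If all radiative modes have ${\rm Re}\,k>0$, that is ${\rm Re}\,\lambda<d/2$, the sums stay away from zero. Otherwise they may come arbitrarily close to it. This is the familiar distinction between the Poincaré and Siegel domains in the theory of normal forms.

## 3 Holographic data

Let $\Sigma$ be a closed analytic manifold of dimension $d\ge2$ with an analytic Riemannian metric $\beta$. We look for a metric in the double null form
$$g=2e^{\omega}du\,dv+u^2h_{ab}\Big(d\theta^a+\rho w^a\frac{du}{u}\Big)\Big(d\theta^b+\rho w^b\frac{du}{u}\Big),\qquad h=e^{2\varphi}\beta\,e^{H}. \tag{3.1}$$
Here $H$ is a trace-free $\beta$-symmetric endomorphism. Besides $\beta$, the data are an analytic function $\mu$, an analytic vector field $\nu$, and two towers of trace-free $\beta$-symmetric tensors,
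$$f=\sum_\lambda x^\lambda f^{(\lambda)}(\theta),\qquad \psi=\sum_\lambda v^{d/2-\lambda}\psi^{(\lambda)}(\theta).$$
Conjugate weights carry conjugate coefficients. The sums may contain integrals. In that case the coefficients are measures, products are convolutions, and sums of norms mean total variations.

Let $\mathcal J\subset\mathbb C$ be the closed additive semigroup generated by $\frac12$ and the weights of $f$. Let $\mathcal K$ be the one generated by $\frac12$ and the exponents $d/2-\lambda$ of $\psi$. We make two assumptions.

**(A)** The real parts of the elements of $\mathcal J$ and $\mathcal K$ are positive and take finitely many values in any bounded interval. The points $1,d/2,d$ are isolated in $\mathcal J$, and $1$ is isolated in $\mathcal K$.

**(B)** For some $x_1,v_1>0$ and all $n$,
$$\sum_\lambda(1+|\lambda|)^n\Big(|x_1^\lambda|\sup|f^{(\lambda)}|+|v_1^{d/2-\lambda}|\sup|\psi^{(\lambda)}|\Big)<\infty ,$$
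where the coefficients are holomorphic in a fixed complex neighbourhood of $\Sigma$ and the suprema are taken there.

For discrete towers, (A) holds if the weights of $f$ have ${\rm Re}\,\lambda>0$, those of $\psi$ have ${\rm Re}\,\lambda<d/2$, and each vertical strip contains finitely many weights. It also holds if a tower is a Mellin integral along a vertical line of irrational abscissa in the same half-plane.

A radiative wave packet on the principal line is therefore included whenever its contour can be shifted slightly to the left with (B) preserved. This covers every smooth $\psi$ of compact support in $v>0$ with values in holomorphic tensors, and $v_1$ is then arbitrary.

By a *series* we mean an expression
$$F=\sum x^jv^k(\ln x)^{\ell_1}(\ln\rho)^{\ell_2}F_{jk\ell_1\ell_2}(\theta),\qquad j\in\mathcal J,\quad k\in\mathcal K\cup\{0\}, \tag{3.2}$$
with $\ell_2=0$ when $k=0$. The *order* of a term is ${\rm Re}\,j$. At each fixed order the powers of the logarithms are bounded, and the coefficients are summable as in (B) on some complex neighbourhood. Nothing is assumed about the sum over orders.

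The data enter through the following conditions, in which "coefficient" refers to the term without logarithms.

1. On the cone, that is for the terms with $k=0$, we have $H=f$ and $\omega=0$. The coefficient of $x$ in $\varphi$ is zero, and the coefficient of $x^d$ in $w$ is $\nu$.
2. The terms of $H$ with $j=d/2$, $k\ne0$ and $\ell_2=0$ add up to $x^{d/2}\psi$.
3. The coefficient of $x^dv$ in $\varphi$ is $-\mu$.

The conditions on $\omega$ and $\varphi$ in item 1 make $u$ an affine parameter on the cone and fix its origin.

**Theorem 1.** *Let the data satisfy (A) and (B).*

*(i) There are unique series $H,\varphi,\omega,w$ which satisfy conditions 1–3 and make (3.1) Ricci-flat at every order.*

*(ii) For each $N\ge2$ there is $x_0>0$ such that these series converge absolutely and locally uniformly, with $N$ derivatives, for $0<x<x_0$ and $0<v<v_1$. Their sum is a Ricci-flat Lorentzian metric.*

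*(iii) Suppose that $\psi$ has finitely many weights, each either zero or of positive real part. Then the same holds in a region $0<x<\epsilon$, $0<\rho<\epsilon$, in which $v$ is unbounded.*

The data $\mu$ and $\nu$ have weights $d-1$ and $d$. These are the weights at which the divergence relations of [5] fail to express the scalar and vector data through $f^{(\lambda)}$.

**Example.** For the static black hole with area radius $R=ue^\varphi$ we have $|\nabla R|^2=1-2m/R^{d-1}$. On the cone $R=u$ and $|\nabla R|^2=2\partial_vR$. Hence $\varphi=\frac12xv-mx^dv+O(v^2)$. The data are $\mu=m$ and $f=\psi=\nu=0$.

## 4 Reconstruction of metric: non-linear analysis

We take components of the Ricci tensor along $\partial_a$ and the null vectors
$$e_+=v\partial_v,\qquad e_-=u\partial_u-\rho w^a\partial_a .$$
The angular block is rescaled to $S^a{}_b=\rho\,e^\omega h^{ac}R_{cb}$, and $\hat S$ denotes its trace-free $\beta$-symmetric part. The exact expressions are given in Appendix A.

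### 4.1 First step: solving the equations order by order

The Ricci components have no terms of order zero. Suppose that the unknowns have been found below order $s$ and that all components vanish below that order. Products of unknowns and factors of $\rho$ raise the order. By (A.1)–(A.6), the unknowns of order $s$ therefore enter the components of order $s$ as follows:
$$\begin{aligned}
\hat S&\simeq E(D-\tfrac d2)H, & R_{--}&\simeq-d\,D[(D-1)\varphi+\omega],\\
{\rm tr}\,S&\simeq2d\,E(D-d)\varphi, & R_{++}&\simeq-d\,E(E-1)\varphi,\\
R_{+-}&\simeq E[D\omega+d(D-1)\varphi], & R_{+a}&\simeq\tfrac12E(E+1)w_a+\dots,\\
R_{-a}&\simeq\tfrac12(D-d)(E+1)w_a+\dots
\end{aligned}\tag{4.1}$$
The sign $\simeq$ omits terms which are already known. The dots stand for angular derivatives of $H,\varphi,\omega$.

On the terms with exponents $(j,k)$, the operators act on polynomials in the logarithms as
$$D=j+\partial_{\ln x}+\partial_{\ln\rho},\qquad E=k+\partial_{\ln\rho}. \tag{4.2}$$
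So $D-c$ is inverted by a finite geometric series when $j\neq c$, and likewise $E-c$ when $k\ne c$. By (A), the non-zero denominators which occur are bounded away from zero, so summability is preserved. When $j=c$ the operator $D-c$ is onto. A solution is then fixed by its part without $\ln\rho$ if $k\ne0$, and by its part without $\ln x$ if $k=0$.

*Terms with $k=0$.* The components $S,R_{+-},R_{++},R_{+a}$ have no such terms, because each of their summands contains $E$ or $\rho$. The values of $H$ and $\omega$ are prescribed. The equation $R_{--}=0$ determines $\varphi$ up to a multiple of $x$. Then $R_{-a}=0$ determines $w$ up to a multiple of $x^d$. Condition 1 fixes both multiples.

*Terms with $k\neq0$.* We solve the four equations in the left column of (4.1) in turn.

- The first gives $H$, uniquely by condition 2.
- The second gives $\varphi$, up to a term $x^dU(v,\theta)$ when $s=d$.
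- The third gives $\omega$.
- The fourth gives $w$, up to a term $x^dV^a(v,\theta)$ when $s=d$.

Here $U$ and $V$ may contain powers of $\ln v=\ln\rho-\ln x$.

The right column is handled by the Bianchi identities, as in the argument of Bondi and Sachs [21]. For any choice of $U$ and $V$, the identities (A.7)–(A.9) reduce at order $s$ to
$$ER_{--}=0,\qquad (D-d)R_{++}=0,\qquad (D-d)R_{+a}=0 .$$
The $k=0$ part of $R_{--}$ already vanishes, so $R_{--}=0$. The other two components vanish unless $s=d$, when they equal $x^d$ times functions of $(v,\theta)$.

By (4.1), $U$ contributes $-d\,x^dE(E-1)U$ to $R_{++}$. We can thus make $R_{++}$ vanish. This fixes $U$ up to a multiple of $v$, which is given by condition 3. After that, $V$ contributes $\frac12x^dE(E+1)V_a$ to $R_{+a}$, and exactly one choice makes $R_{+a}$ vanish.

This completes the induction and proves part (i). Uniqueness implies that the solution is real.

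### 4.2 Second step: summing the series

In the field equations, angular derivatives are accompanied by powers of $\sqrt\rho$. To use this, put
$$\delta_a=\sqrt\rho\,\partial_a,\qquad \tilde w=\sqrt\rho\,w,\qquad \Psi=(H,\varphi,\omega,\tilde w).$$
Let $\Psi_0$ consist of all terms of $\Psi$ of order at most $d+1$, together with the remaining terms of $f$. It contains all the data and all the resonances. Choose $C_0$ so that its terms satisfy
$$\ell_1+\ell_2\le C_0\,{\rm Re}\,j,\qquad \ell_2\le C_0\,{\rm Re}\,k . \tag{4.3}$$
These inequalities are preserved by products, by $D,E,\delta$, and by the non-resonant inverses. From now on we consider series which obey them, and we also allow a term with $j=k=0$.

#### 4.2.1 The norm

Cover $\Sigma$ by finitely many closed coordinate balls. The recursion is local, so we may work with components in one ball. For functions of $\theta$ we use norms of the type introduced by Boutet de Monvel and Krée [22],
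$$|F|_m=\sum_{n\ge0}\frac{m!\,\sigma^n}{(m+n)!}\max_{|\alpha|=n}\sup|\partial^\alpha F| .$$
Fix $\sigma$ so small that $|\cdot|_0$ is dominated by the supremum over a complex neighbourhood on which $\beta$, $\beta^{-1}$ and the coefficients of $\Psi_0$ obey their bounds.

Let $m(j,k)$ be the integer part of $2\min({\rm Re}\,j,{\rm Re}\,k)$, and put $\Lambda=1+4(d+1)C_0$. For a point $(x_0,v_0)$ with $\rho_0=x_0v_0\le1$, define
$$\|F\|=\sum(1+|j|+|k|)^N\,|x_0^jv_0^k|\,(\Lambda+|\ln x_0|)^{\ell_1}(\Lambda+|\ln\rho_0|)^{\ell_2}\,|F_{jk\ell_1\ell_2}|_{m(j,k)} . \tag{4.4}$$
Let $\|F\|_*$ be the same sum with the extra factor $(1+|j|)(1+|k|)$. Below, $C$ denotes constants independent of $(x_0,v_0)$.

**Statement.** *The following estimates hold.*

*(a) $\|FG\|\le\|F\|\,\|G\|$.*

*(b) The norms of $F$, $DF$, $EF$ and $DEF$ are at most $C\|F\|_*$.*

*(c) The norms of $\delta F$, $\delta\delta F$, $\delta DF$ and $\delta EF$ are at most $C\sqrt{\rho_0}\,\|F\|_*$.*

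*(d) On terms of order greater than $d+1$, the operator $(D-c)^{-1}$ with $0\le c\le d+\frac12$ has norm at most $C/(1+|j|)$. On terms with $k\ne0$, the operators $E^{-1}$ and $(E+\frac12)^{-1}$ have norm at most $C/(1+|k|)$.*

*Proof.* The numerical weights in (4.4) are submultiplicative, and $m(j,k)$ is superadditive. So (a) follows from (B.1).

By (4.3), the derivatives with respect to logarithms in (4.2) have norm at most $C_0|j|/\Lambda$ in $D$ and $C_0|k|/\Lambda$ in $E$. This gives (b). In the situation of (d) we have $|j-c|\ge|j|/(2d+2)$ and $|k+\frac12|\ge|k|$. The logarithmic parts are then at most half as large as the diagonal parts. Since $|j|$ and $|k|$ are bounded below, (d) follows.

Multiplication by $\sqrt\rho$ raises $m$ by exactly one. By (B.2), $\delta$ therefore multiplies the norm of a term by at most $C\sqrt{\rho_0}\,(m+1)$. The number $m+1$ is bounded both by $2(1+|j|)$ and by $2(1+|k|)$. This gives (c). ∎

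#### 4.2.2 The fixed point

Put $\varepsilon=\|\Psi_0\|_*+\sqrt{\rho_0}$. We claim that there is $\varepsilon_0>0$, independent of $(x_0,v_0)$, such that
$$\varepsilon\le\varepsilon_0\quad\Longrightarrow\quad\|\Psi\|_*\le C\varepsilon . \tag{4.5}$$

First take the terms with $k=0$. Here $\tilde w$ and $\omega$ vanish and $H=f$, so only $\varphi$ needs an estimate. By (A.4), the equation $R_{--}=0$ reads
$$D(D-1)\varphi=-(D\varphi)^2-\frac1{4d}\,{\rm tr}\big(e^{-f}De^f\big)^2 .$$
Project it on orders greater than $d+1$ and invert $D(D-1)$. By (a), (b) and (d), the resulting map of the tail of $\varphi$ sends the $\|\cdot\|_*$-ball of radius $\varepsilon$ into the ball of radius $C\varepsilon^2$, with Lipschitz constant $C\varepsilon$. It has a fixed point when $\varepsilon$ is small.

The map strictly raises the lowest order of a difference of two series. Its fixed point is thus unique even among formal series, and equals the tail found in section 4.1. Adding this tail to $\Psi_0$ gives a series $\Psi_1$ with $\|\Psi_1\|_*\le2\varepsilon$.

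Now take the equations $\hat S=0$, ${\rm tr}\,S=0$, $R_{+-}=0$ and $\sqrt\rho\,\beta^{ab}R_{-b}=0$. After multiplication by constants they have the form $\mathcal I\Psi=\mathcal N(\Psi)$, where
$$\mathcal I\Psi=\Big(E(D-\tfrac d2)H,\ \ E(D-d)\varphi,\ \ E[D\omega+d(D-1)\varphi],\ \ (E+\tfrac12)(D-d-\tfrac12)\tilde w\Big).$$
The structure of $\mathcal N$ is read off from (A.1)–(A.3) with the help of three facts:

- For any tensor $T$, the expression $\rho\mathcal L_wT$ is a sum of terms $\tilde w\,\delta T$ and $T\,\delta\tilde w$.
- The twist satisfies $\sqrt\rho\,\zeta=e^{-\omega}h(E+\frac12)\tilde w$.
- The commutation rules are $D\delta=\delta(D+\frac12)$ and $E\delta=\delta(E+\frac12)$.

It follows that $\mathcal N$ is an entire function of $\beta$, $\beta^{-1}$ and the two groups of quantities
$$\Psi,\ D\Psi,\ E\Psi,\ DE\Psi\qquad\text{and}\qquad\delta\beta,\ \delta\delta\beta,\ \delta\Psi,\ \delta\delta\Psi,\ \delta D\Psi,\ \delta E\Psi .$$
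Each of its monomials contains at least two factors from the first group or at least one from the second. The derivatives $D^2\Psi$ and $E^2\Psi$, which $\|\Psi\|_*$ does not control, are absent from these four equations.

On the unit ball of $\|\cdot\|_*$, the estimates (a)–(c) now give
$$\begin{aligned}
\|\mathcal N(\Psi)\|&\le C\big(\sqrt{\rho_0}+\|\Psi\|_*^2\big),\\
\|\mathcal N(\Psi)-\mathcal N(\Psi')\|&\le C\big(\sqrt{\rho_0}+\|\Psi\|_*+\|\Psi'\|_*\big)\|\Psi-\Psi'\|_* .
\end{aligned}$$
Let $\Pi$ be the projection on terms with $k\ne0$ and order greater than $d+1$. The operator $\mathcal I$ is triangular, so (b) and (d) give $\|\mathcal I^{-1}\Pi F\|_*\le C\|F\|$. Hence, for small $\varepsilon$, the map
$$X\mapsto\mathcal I^{-1}\Pi\,\mathcal N(\Psi_1+X)$$
is a contraction of a ball of radius $C\varepsilon$. This map also strictly raises the order of differences, and the formal series $\Psi-\Psi_1$ is a fixed point of it. The two fixed points coincide, which proves (4.5).

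#### 4.2.3 The domain of convergence

Suppose that $\|\Psi\|_*$ is finite. By (4.3) and $\Lambda>C_0$, each weight in (4.4) is non-decreasing in $x_0$ and in $v_0$. By (4.2) and (B.3), applying at most $N$ of the operators $D,E,\partial_a$ to a term costs at most $C(1+|j|+|k|)^N$. The series and these derivatives therefore converge absolutely and uniformly for $0<x\le x_0$ and $0<v\le v_0$. Since $N\ge2$, the Ricci tensor of the sum can be computed term by term, and it vanishes by part (i).

For part (ii), take $v_0=v_1$. The norm $\|\Psi_0\|_*$ is finite for $x_0\le x_1$, by (B) and section 4.1. All terms of $\Psi_0$ have positive order, so $\varepsilon\to0$ as $x_0\to0$. Thus (4.5) applies.

For part (iii), consider the terms which have either ${\rm Re}(j-k)>0$, or $j=k$ and $\ell_1=0$. They form an algebra which contains $\sqrt\rho$ and the data. The recursion stays in this algebra. Indeed, the resonances of $D$ at $k\ne0$ can be solved with powers of $\ln\rho$ alone. A term with $j=k=d$ which has no $\ln x$ and is annihilated by $D-d$ has no logarithms at all, so $U$ and $V$ introduce none at weight zero.

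Write the terms of $\Psi_0$ as $x^{j-k}(\ln x)^{\ell_1}\rho^k(\ln\rho)^{\ell_2}$. Only finitely many values of $k$ occur. If ${\rm Re}(j-k)>0$, the factor in $x$ tends to zero and the factor in $\rho$ is bounded. If $j=k$, only the factor in $\rho$ is present, and it tends to zero. Hence $\varepsilon\to0$ as $(x_0,\rho_0)\to(0,0)$, whatever their ratio. This completes the proof of Theorem 1. ∎

### 4.3 Summary

Every coefficient of the metric is obtained from $(\beta,f,\psi,\mu,\nu)$ by local operations on $\Sigma$, and the resulting series converges. No differential equation on $\Sigma$ has to be solved.

The constraints of a logarithm-free treatment reappear as coefficients of logarithms. For example, at linear order (A.3) produces the term $d\,x^d\ln x\,\nabla^bf^{(d)}_{ab}$ in $w_a$. It vanishes exactly when $f^{(d)}$ is conserved, as required in [5].

When zero is the only weight, the unknowns depend on $\rho$ and $\theta$ alone. We then recover convergent homogeneous metrics, as in [1, 16].

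## 5 Asymptotic form of the metric on de Sitter slices

The region in part (iii) reaches spatial infinity, but only at early de Sitter times. We now continue the metric to all $\tau$ and bring it to the gauge of [5]. By a continuation we mean a vacuum metric with the same Cauchy data on the far end of a space-like hypersurface $\rho={\rm const}$.

**Theorem 2.** *Let $\beta$ be the round metric on $S^d$. Let the data satisfy (A) and (B), with all weights positive integer multiples of $1/M_0$ for some integer $M_0$. Then $g$ has a Ricci-flat continuation*
$$ds^2=dr^2+r^2\Big(\gamma_{ij}+\sum_{\lambda>0,\ \ell\ge0}r^{-\lambda}(\ln r)^\ell\chi^{(\lambda,\ell)}_{ij}\Big)dy^idy^j, \tag{5.1}$$
*where $\gamma$ is the de Sitter metric and the $\chi^{(\lambda,\ell)}$ are analytic tensors on the whole of de Sitter space. For every $\tau_0$ there is $r_0$ such that the sum converges absolutely and uniformly for $|\tau|\le\tau_0$ and $r\ge r_0$.*

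The case $\psi=0$ is that of no incoming radiation. The data $f$, $\mu$ and $\nu$ remain free.

*Proof.* We treat the logarithm as an independent variable, a device also used in [16].

*An analytic family.* Part (iii) applies, because the weights of $\psi$ lie in $(0,d/2)$. The terms of weight zero solve the recursion with trivial data, so they give (2.1). The terms of $\Psi_0$ satisfy $\ell_1\le C_1(j-k)$ for some $C_1$, and the iteration of section 4.2 preserves this inequality. Choose a multiple $M>C_1$ of $M_0$ and put
$$z(r)=(z_1,z_2)=r^{-1/M}(1,\ln r).$$
Since $x=\sqrt{2\rho}/r$, each term of weight $\lambda>0$ is a homogeneous polynomial of degree $M\lambda$ in $z$, divisible by $z_1$.

By (4.5), and by (B.3) with $m\le2k$, the series converges for small complex $z$ and for $(\rho,\theta)$ in a complex neighbourhood of $\{\rho_*\}\times S^d$, where $\rho_*>0$ is small. Use Cartesian coordinates $X=ry$, with $y$ on the unit hyperboloid. Near $\rho=\rho_*$ the components of $g$ are then $G(z(r),y)$. The function $G$ is analytic and equals the Minkowski metric $\eta$ when $z_1=0$.

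Define
$$T_rz=r^{-1/M}(z_1,\ z_2+z_1\ln r),\qquad g^z(ry)=G(T_rz,y).$$
Since $T_rT_s=T_{rs}$, these components satisfy
$$g^{T_sz}(X)=g^z(sX). \tag{5.2}$$
For $z=z(s)$ the metric $g^z$ is a rescaling of $g$, so it is Ricci-flat. An analytic function which vanishes on the curve $z(s)$ for all large $s$ has zero Taylor series at the origin. Hence $g^z$ is Ricci-flat for all small $z$.

*Continuation in $\tau$.* Pass to harmonic coordinates which agree with $X$ to first order on $\rho=\rho_*$. The Cauchy data of $g^z$ in these coordinates are analytic in $(z,X)$ and obey (5.2). The reduced Einstein equations form a quasilinear symmetric hyperbolic system, and they propagate the gauge condition [23].

For $z=0$ the hypersurface $\rho=\rho_*$ is a Cauchy surface of the whole exterior of the light-cone, which is conformal to $\mathbb R\times dS_{d+1}$. By Cauchy stability, for small $z$ a solution exists near any given compact subset of the exterior, and it is smooth in $(z,X)$.

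We use the theorem of Alinhac and Métivier [24]: a smooth solution of an analytic quasilinear symmetric hyperbolic system with analytic Cauchy data is analytic in the domain of determinacy of those data. Regarding $z$ as two additional space variables, we conclude that $g^z(X)$ is jointly analytic. By uniqueness it obeys (5.2) for $s$ near 1, and it equals $\eta$ when $z_1=0$. Therefore the components $g^{z(r)}(y)$ define a Ricci-flat continuation of $g$ for bounded $\tau$ and large $r$.

*Gaussian coordinates.* We look for geodesics $X=rY(z(r),y)$ with $Y(0,y)=y$. On functions of $z$, the operator $-r\partial_r$ acts as
$$\mathcal E=\frac1M(z_1\partial_{z_1}+z_2\partial_{z_2})-z_1\partial_{z_2}.$$
The geodesic equation becomes
$$\mathcal E(\mathcal E-1)Y=-\Gamma^z(Y)\big((1-\mathcal E)Y,(1-\mathcal E)Y\big), \tag{5.3}$$
where the Christoffel symbols $\Gamma^z$ of $g^z$ are divisible by $z_1$.

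We solve (5.3) degree by degree in $z$. The operator on the left is invertible in every positive degree except $M$. In degree $M$ its image consists of the polynomials divisible by $z_1$, so the equation is still solvable. A term $z_1^M\xi(y)$ is left free.

To prove convergence, take the sum of the absolute values of the terms at $|z_2|=2M|z_1|=\varepsilon$ as a norm, with the supremum over a small complex neighbourhood in $y$. In degree $n$ the operator $z_1\partial_{z_2}$ has norm at most $n/2M$. So $\mathcal E^{-1}$ and $(\mathcal E-1)^{-1}$ are uniformly bounded in degrees $n>4M$. Take the part of $(\mathcal E-1)Y$ in these degrees as the unknown. Since $\Gamma^z=O(\varepsilon)$, equation (5.3) defines a contraction for small $\varepsilon$.

Along each geodesic $g(\partial_rX,\partial_rX)$ is constant and tends to 1. It follows that $\alpha_i=g(\partial_rX,\partial_iX)$ does not depend on $r$. It is thus the coefficient of $z_1^M$ in $g^z(Y)((1-\mathcal E)Y,\partial_iY)$. Adding to $\xi$ a vector $\xi'$ tangent to the hyperboloid changes $\alpha_i$ by $\eta(y,\partial_i\xi')=-\xi'_i$. We choose $\xi$ so that $\alpha_i=0$.

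For large $r$ the variables $(r,y)$ are then Gaussian coordinates, and the metric is
$$dr^2+r^2g^z(Y)(\partial_iY,\partial_jY)\,dy^idy^j,\qquad z=z(r).$$
Its Taylor series in $z$ is (5.1). The coefficients do not depend on the compact set used in the construction. ∎

## 6 Beyond the principal line

Let $\beta$ again be arbitrary. Take $f=0$, $\nu=0$, any $\mu$, and a single radiative mode
$$\psi=v^{-\kappa}\psi_0(\theta),\qquad \lambda=\tfrac d2+\kappa,\qquad \kappa>0\ \text{irrational}.$$
The recursion generates the monomials $(x^{d/2}v^{-\kappa})^{n_1}(x^dv)^{n_2}\rho^{n_3}$, possibly multiplied by logarithms. There are finitely many at each order, and no non-constant one has $k=0$ or $k=-1$. Section 4.1 therefore applies unchanged and gives a unique formal solution of this form.

**Theorem 3.** *There is a dense $G_\delta$ set of weights $\lambda\in(d/2,\infty)$ with the following property. For every $\beta$, and at every $\theta$ where $\mu\ne0$ and $\psi_0\neq0$, the terms of the series for $H$ are unbounded for all $x,v>0$.*

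*Proof.* Since $\kappa$ is irrational and $d\ge2$, the exponents $(j,k)$ determine $(n_1,n_2,n_3)$. It is enough to consider the terms with $n_3=0$. These are found by dropping all multiples of $\rho$ from the equations. Then (A.1) contains no angular derivatives and becomes the equation for colliding plane waves [25].

With $\mathcal A=u^de^{d\varphi}$ and $H=\phi\,\psi_0$, it reduces to
$$\partial_u\partial_v\mathcal A=0,\qquad\partial_v(\mathcal A\,\partial_u\phi)+\partial_u(\mathcal A\,\partial_v\phi)=0 . \tag{6.1}$$
By uniqueness of the recursion, a solution of this form with the right data is the one we need. The first equation gives $\mathcal A=u^d-Z(v)$. The equation $R_{++}=0$ at order $d$ and condition 3 give
$$Z=Av^{-2\kappa}+Bv,\qquad A=\frac{\kappa\,{\rm tr}\,\psi_0^2}{8(2\kappa+1)}\neq0,\qquad B=d\,\mu\ne0 .$$

Write
$$\phi=\sum_{i\ge0}c_i\,x^{d(i+1/2)}g_i(v),\qquad c_i=4^{-i}\binom{2i}{i},\qquad g_0=v^{-\kappa}.$$
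The second equation in (6.1) becomes $g_i'=Zg_{i-1}'+\frac12Z'g_{i-1}$. For the generating function $\mathcal G=\sum g_is^i$ this says
$$\big(\sqrt{1-sZ}\,\mathcal G\big)'=\frac{g_0'}{\sqrt{1-sZ}} .$$
No term independent of $v$ can occur, so integration gives
$$\sqrt{1-sZ}\,\mathcal G=-\kappa\sum_{m,n\ge0}c_{m+n}\binom{m+n}{m}A^mB^n\,\frac{v^{\,n-(2m+1)\kappa}}{n-(2m+1)\kappa}\,s^{m+n}. \tag{6.2}$$

Suppose that the terms of $H$ are bounded at some $(x,v)$. The function $g_i$ has at most $i+1$ terms, and $c_i\ge1/(2i+1)$. So $\mathcal G$, expanded in monomials, converges absolutely at this $v$ for small $s$. The same is then true of (6.2). Consequently there is $c>0$ with
$$|n-(2m+1)\kappa|\ge c^{\,m+n+1}\qquad\text{for all }m,n\ge0 . \tag{6.3}$$

Now consider the irrational $\kappa>0$ for which $|n-(2m+1)\kappa|<e^{-m^2}$ has solutions with arbitrarily large $m$. Fractions with large odd denominators are dense, so by Baire's theorem these $\kappa$ form a dense $G_\delta$ set. Along such solutions $n=O(m)$, and (6.3) fails. ∎

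The small denominators involve arbitrarily high powers of the amplitude. The divergence is therefore a non-linear effect, which the analysis of [5] cannot detect.

## 7 Conclusion

The reconstruction of space-time from the boundary of a light-cone holds for the full Einstein equations. For analytic data obeying (A) and (B), the double expansion exists, is unique and converges, in every dimension and for every boundary metric. The principal line, on which the linear theory places plane waves, bounds the largest half-plane ${\rm Re}\,\lambda<c$ of radiative weights for which this is true.

Several questions remain open. Our uniqueness statement concerns metrics given by series of the form (3.2). Theorem 3 concerns the series, and does not exclude space-times which have it as an asymptotic expansion. We have not decided convergence for isolated radiative weights on the principal line, or for rational and Diophantine weights beyond it. Finally, the radius $r_0$ in Theorem 2 depends on $\tau_0$. Controlling this dependence would be a step towards a non-linear map from the data on the past sphere to those on the future one.

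## Appendix A. Field equations and Bianchi identities

In this appendix $\nabla$, $\Delta$ and the raising of indices refer to $h$, and $\mathcal R_{ab}$ is the Ricci tensor of $h$. Define
$$\mathcal D=D+\rho\,\mathcal L_w,\qquad P=\tfrac12h^{-1}Eh,\qquad Q=\tfrac12h^{-1}\mathcal Dh,\qquad\zeta_a=e^{-\omega}h_{ab}(E+1)w^b,$$
and put $p={\rm tr}\,P$, $q={\rm tr}\,Q$. The second fundamental forms along $e_+$ and $e_-$ are $P$ and $1-Q$.

The Ricci tensor of a double null metric is given in [26, eqs. (27)–(29)]. Those formulas are written for $d=2$, but the dimension enters only through the intrinsic Ricci tensor; see [27] for the formalism in any dimension. For the metric (3.1) they read

$$\begin{aligned}S^a{}_b={}&\big[EQ+(\mathcal D-d+q)P-p(1-Q)\big]^a{}_b\\&+\rho e^\omega\big(\mathcal R^a{}_b-\nabla^a\nabla_b\omega-\tfrac12\nabla^a\omega\nabla_b\omega-\tfrac12\zeta^a\zeta_b\big),\end{aligned}\tag{A.1}$$

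$$R_{+-}=\tfrac12(Eq+\mathcal Dp)-p+{\rm tr}(PQ)+\tfrac12(E\mathcal D+\mathcal DE)\omega+\tfrac12\rho\big(e^\omega|\zeta|^2-\Delta e^\omega\big),\tag{A.2}$$

$$R_{-a}=\tfrac12(\mathcal D-d+q)\zeta_a-\nabla_bQ^b{}_a+\partial_aq+\tfrac12\partial_a\mathcal D\omega+\tfrac12(d-q)\partial_a\omega,\tag{A.3}$$

$$R_{--}=-(\mathcal D-1)q-{\rm tr}\,Q^2-(d-q)\mathcal D\omega,\tag{A.4}$$

$$R_{++}=-(E-1)p-{\rm tr}\,P^2+p\,E\omega,\tag{A.5}$$

$$R_{+a}=\tfrac12(E+p)\zeta_a+\nabla_bP^b{}_a-\partial_ap-\tfrac12\partial_aE\omega+\tfrac12p\,\partial_a\omega.\tag{A.6}$$

Put $\varsigma=\frac12{\rm tr}\,S$ and $W=S-(R_{+-}+\varsigma)\,1$. The contracted Bianchi identities are

$$(E+p)R_{--}+\big(\mathcal D-d+1+q-(\mathcal D\omega)\big)\varsigma+\rho(\nabla^a+\zeta^a)(e^\omega R_{-a})-{\rm tr}\big(W(1-Q)\big)=0,\tag{A.7}$$

$$(d-q-\mathcal D)R_{++}-\big(E-1+p-(E\omega)\big)\varsigma+\rho(\nabla^a-\zeta^a)(e^\omega R_{+a})-{\rm tr}(WP)=0,\tag{A.8}$$

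$$(d-q-\mathcal D)R_{+a}+(E+p)R_{-a}+\nabla_bW^b{}_a+\varsigma\,\partial_a\omega=0.\tag{A.9}$$

## Appendix B. Inequalities for the angular norms

The norms of section 4.2.1 satisfy
$$|F|_{m+1}\le|F|_m,\qquad|FG|_{m+m'}\le|F|_m|G|_{m'}.\tag{B.1}$$
The first inequality holds term by term. The second follows from the Leibniz rule and
$$\binom{n+n'}{n}\binom{m+m'}{m}\le\binom{m+m'+n+n'}{m+n},$$
where the left side is one term of the Vandermonde sum for the right side.

Shifting the summation index by one gives
$$|\partial_aF|_{m+1}\le\frac{m+1}{\sigma}\,|F|_m .\tag{B.2}$$

Keeping a single term of the sum gives, for $|\alpha|=n$,
$$\sup|\partial^\alpha F|\le\frac{(m+n)!}{m!\,\sigma^n}\,|F|_m\le\sigma^{-n}\min\big\{(m+n)^n,\ 2^{m+n}n!\big\}\,|F|_m .\tag{B.3}$$

## References

[1] C. Fefferman and C. R. Graham, *Conformal invariants*, Astérisque, hors série (1985) 95; *The ambient metric*, arXiv:0710.0919.

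[2] S. de Haro, K. Skenderis and S. N. Solodukhin, hep-th/0002230.

[3] R. Beig and B. G. Schmidt, Commun. Math. Phys. 87 (1982) 65.

[4] J. de Boer and S. N. Solodukhin, *A holographic reduction of Minkowski space-time*, hep-th/0303006.

[5] S. N. Solodukhin, *Reconstructing Minkowski space-time*, hep-th/0405252.

[6] R. N. Caldeira Costa, arXiv:1206.3142.

[7] Z. Hao, arXiv:2404.01113.

[8] P. T. Chruściel, M. A. H. MacCallum and D. B. Singleton, gr-qc/9305021.

[9] F. Capone, arXiv:2108.01203.

[10] A. Riello and L. Freidel, arXiv:2402.03097.

[11] M. Mars and G. Sánchez-Pérez, *Asymptotic expansion of the metric at null infinity*, arXiv:2602.05061.

[12] J. Kánnár, Proc. R. Soc. Lond. A 452 (1996) 945.

[13] F. Wang, *Radiation field for Einstein vacuum equations with spacial dimension $n\ge4$*, arXiv:1304.0407.

[14] I. Kadar and L. Kehrberger, arXiv:2501.09814.

[15] M. S. Baouendi and C. Goulaouic, J. Differential Equations 22 (1976) 268.

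[16] S. Kichenassamy, *On a conjecture of Fefferman and Graham*, Adv. Math. 184 (2004) 268.

[17] H. Friedrich, Proc. R. Soc. Lond. A 381 (1982) 361.

[18] J. A. Valiente Kroon, gr-qc/0005087.

[19] H. Friedrich, gr-qc/0606133.

[20] A. E. Aceña, arXiv:0810.4256.

[21] R. K. Sachs, J. Math. Phys. 3 (1962) 908.

[22] L. Boutet de Monvel and P. Krée, Ann. Inst. Fourier 17 (1967) 295.

[23] A. E. Fischer and J. E. Marsden, Commun. Math. Phys. 28 (1972) 1.

[24] S. Alinhac and G. Métivier, Invent. Math. 75 (1984) 189.

[25] P. Szekeres, J. Math. Phys. 13 (1972) 286.

[26] P. R. Brady, S. Droz, W. Israel and S. M. Morsink, gr-qc/9510040.

[27] I. Rodnianski and Y. Shlapentokh-Rothman, arXiv:1705.09627.
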